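\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\gl}{\mathfrak g}
\newcommand{\sR}{\mathsf R}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\hgt}{ht}
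\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Ulrich bundles on special cubic fourfolds]{Ulrich bundles on special cubic fourfolds, planes, and quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Ulrich complexity of the very general cubic fourfold in every Hassett divisor $\CC_d$. For all but finitely many $d$, we determine all the ranks of its Ulrich bundles. The bundles are obtained by deforming a direct sum of matrix factorizations attached to planes, together with the cubic. We also show that on every smooth cubic fourfold the moduli space of stable Ulrich bundles with given Chern character is irreducible, and we answer a question of Faenzi and Kim.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle on a smooth hypersurface $\{F=0\}$ is \emph{Ulrich} if it is the cokernel of a square matrix of linear forms. Ulrich bundles of rank $r$ correspond to linear determinantal representations of $F^r$, see \cite{Bea}. Since the work of Eisenbud and Schreyer \cite{ES}, a basic problem has been to decide which ranks occur on a given variety. The smallest one is called the \emph{Ulrich complexity}.

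For a smooth complex cubic fourfold $Y$ the answer depends on the Hodge classes of $Y$. If $Y$ is very general, the rank must be a multiple of $3$ and at least $6$, see \cite{KS}. Faenzi and Kim \cite{FK} constructed bundles of rank $6$ on every $Y$, and bundles of rank $9$ exist on a general $Y$ by Iliev and Manivel \cite{IM}. The remaining ranks can occur only on the divisors $\CC_d$ of special cubic fourfolds defined by Hassett \cite{Has}, and here only a few discriminants have been treated. Rank $2$ corresponds to Pfaffian cubics, which are dense in $\CC_{14}$ \cite{Bea}, and rank $3$ occurs on $\CC_{18}$ \cite{TY}. Casnati, Faenzi and Galluzzi \cite{CFG} construct bundles of low rank by deforming extensions of instantons, and leave open whether the general cubic in $\CC_{20}$ carries one of rank $5$.

Our first result computes the complexity for every discriminant.

\begin{thm}[Theorem \ref{thm:small}]\label{thm:A}
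The Ulrich complexity of a very general cubic fourfold in $\CC_d$ is
\[
\begin{cases}
2 & \text{if } d=14,\\
3 & \text{if } d=18,\\
4 & \text{if } d=8,20,26,32,38,\\
5 & \text{if } d=44,50,\\
6 & \text{otherwise.}
\end{cases}
\]
It carries an Ulrich bundle of rank $5$ if and only if $d\equiv2\pmod 6$ and $d\le 50$.
\end{thm}

In particular the question about $\CC_{20}$ has a positive answer. When $d$ is large, we obtain the complete list of ranks.

\begin{thm}[Section \ref{sec:large}]\label{thm:B}
There is an integer $d_0$ with the following property. For $d\ge d_0$, a very general cubic fourfold in $\CC_d$ carries an Ulrich bundle of rank $r$ if and only if one of these conditions holds:
\begin{enumerate}
\item $3\mid r$ and $r\ge 6$;
\item $3\nmid r$, $d\equiv 2\pmod 6$ and $d\le 2r^2$;
\item $3\nmid r$, $r$ is even and $d=2r^2+6$.
\end{enumerate}
\end{thm}

We do not make $d_0$ explicit. For the finitely many smaller discriminants, the list of ranks $r\ge7$ is not determined here (see Question \ref{q:all}).

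Both theorems come from one construction. A plane in $Y$ defines a $4\times 4$ matrix factorization of $F$, which fails to be linear because of one extra row and one extra column. Take a direct sum of $r$ of these, and deform it while allowing $F$ to move. The extra rows and columns then meet in an $r\times r$ matrix of constants. If this matrix is invertible they cancel, and an Ulrich bundle of rank $r$ remains. We decide when this happens from the quadratic part of the Kuranishi map, which is the moment map of a quiver. This description of the deformations of a direct sum is familiar from moduli of sheaves on K3 surfaces \cite{LS,AS}, and it was used on cubic fourfolds in \cite{LPZ2}.

We then turn to moduli. Let $\eta\in H^4(Y,\Z)$ be the square of the hyperplane class. The Chern character of an Ulrich bundle $U$ is determined by $\gamma(U):=c_2(U(-1))$. Faenzi and Kim ask in \cite[Question 1]{FK} whether the moduli space of Ulrich bundles with $\gamma(U)=k\eta$, $k\geq 2$, is irreducible. The analogous statement for cubic threefolds is due to Feyzbakhsh and Pertusi \cite{FP}. Like them, we use Bridgeland stability in the Kuznetsov component $\Ku(Y)$.

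\begin{thm}[Theorem \ref{thm:irr}]\label{thm:C}
Let $Y$ be any smooth cubic fourfold. For every $\gamma$, the moduli space of stable Ulrich bundles with $\gamma(U)=\gamma$ is empty or irreducible. If $\gamma=k\eta$, the same holds for the moduli space of all Ulrich bundles with $\gamma(U)=\gamma$.
\end{thm}

\noindent\textbf{Plan of the paper.} Section \ref{sec:prelim} contains the numerical restrictions on the rank and our conventions on matrix factorizations. In Section \ref{sec:planes} we reduce the existence of Ulrich bundles to a condition on quiver representations. We check this condition in Section \ref{sec:small} for configurations of at most five planes, which gives Theorem \ref{thm:A}. In Section \ref{sec:large} we check it for thirteen planes arranged around the diagram $E_{10}$, which gives Theorem \ref{thm:B}. In Section \ref{sec:moduli} we show that the Gepner stability condition of \cite{ALT,Wu} agrees with the stability condition of \cite{BLMS}, and that Ulrich bundles are semistable for it. Theorem \ref{thm:C} follows.

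\section{Preliminaries on Ulrich bundles and matrix factorizations}\label{sec:prelim}

In this section we fix notation and prove the necessary conditions in Theorems \ref{thm:A} and \ref{thm:B}. Throughout, $Y=\{F=0\}\subset\mathbb P^5$ is a smooth complex cubic fourfold.

\subsection{Special cubic fourfolds}
The lattice $H^4(Y,\Z)$ is unimodular of signature $(21,2)$, with $\eta^2=3$ and $\eta^\perp$ even. For classes $\gamma,\gamma'$ we set $\deg\gamma=\gamma\cdot\eta$ and
\[
(\gamma,\gamma')=\deg\gamma\,\deg\gamma'-\gamma\cdot\gamma',\qquad
\disc\gamma=3\gamma^2-(\deg\gamma)^2=2(\deg\gamma)^2-3(\gamma,\gamma).
\]
The form $(\ ,\ )$ is even, and $\disc\gamma$ is the discriminant of $\langle\eta,\gamma\rangle$ for the intersection form.

The locus $\CC_d$ consists of the cubics having a saturated rank $2$ lattice of Hodge classes which contains $\eta$ and has discriminant $d$. By \cite{Has}, it is an irreducible divisor if $d>6$ and $d\equiv0,2\pmod 6$, and it is empty otherwise. A very general member has no other integral Hodge classes of degree four, so each of its Hodge classes satisfies $\disc\gamma=k^2d$ for an integer $k\geq0$.

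A plane $P\subset Y$ has $\deg P=1$ and $P^2=3$. Conversely, an integral Hodge class with these invariants is the class of a plane \cite[Section 3]{Voi}. Two distinct planes have $P\cdot P'=-1$, $1$ or $0$, according to whether they meet in a line, meet in a point, or are disjoint.

\subsection{Ulrich bundles}
An Ulrich bundle $U$ of rank $r$ on $Y$ has a resolution
\[
0\to\OO_{\mathbb P^5}(-1)^{\oplus 3r}\to\OO_{\mathbb P^5}^{\oplus 3r}\to U\to0 .
\]
Equivalently, $H^*(U(-j))=0$ for $1\le j\le4$. The resolution shows that the cubics carrying an Ulrich bundle of a given rank form a constructible set. The bundle $U^\vee(2)$ is Ulrich as well. Moreover, $U$ is Gieseker semistable and its stable factors are Ulrich \cite{CH}. Finally, $U(-1)$ belongs to $\Ku(Y)=\langle\OO_Y,\OO_Y(1),\OO_Y(2)\rangle^\perp$, whose Serre functor is $[2]$ by \cite{Kuz}.

The Todd class of $Y$ is $1+\frac32H+\frac54H^2+\frac34H^3+\frac13H^4$, and $\chi(U(t))=3r\binom{t+4}4$. Put $\gamma=\gamma(U)$. Riemann--Roch gives the standard formulas (compare \cite{KS,CFG})
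\begin{equation}\label{eq:num}
\begin{gathered}
\ch(U(-1))=(r,0,-\gamma,0,\tfrac r4),\qquad \deg\gamma=r,\\
c_4(U(-1))=\tfrac12(\gamma^2-3r),\qquad \chi(U,U)=-(\gamma,\gamma).
\end{gathered}
\end{equation}

\begin{prop}\label{prop:necessary}
Suppose that a very general $Y\in\CC_d$ carries an Ulrich bundle $U$ of rank $r$. Then $r\geq 2$. If $r=2$ then $d=14$, and if $r=3$ then $d=18$. If $3\nmid r$, then $d\equiv2\pmod6$, and either $d\le2r^2$, or $r$ is even and $d=2r^2+6$.
\end{prop}

\begin{proof}
Since $\gamma\ne0$, we have $r\ge2$. For $r=2,3$ the vanishing of $c_4$ gives $\disc\gamma=14,18$ respectively, and this determines $d$.

Assume $3\nmid r$. Some stable factor $U'$ of $U$ has rank $r'$ prime to $3$. Its class $\gamma'$ satisfies $k^2d=\disc\gamma'\not\equiv0\pmod 3$, so $k\ne0$ and $d\equiv2\pmod6$. Serre duality in $\Ku(Y)$ gives $\chi(U',U')\le2$, that is,
\[
k^2d\le2r'^2+6.
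\]
Suppose $d>2r^2$. As $d\equiv2r^2\pmod 6$, we get $U=U'$, $k=1$, $d=2r^2+6$ and $\chi(U,U)=2$.

It remains to show that $r$ is even. The stable bundles $E=U(-1)$ and $E^\vee$ lie in $\Ku(Y)$ and have the same Chern character. Hence $\chi(E,E^\vee)=2$, which forces $E\cong E^\vee$. Since $E$ is simple, this isomorphism is symmetric or skew-symmetric. If $r$ is odd it is symmetric, so $E$ is topologically the complexification of a real bundle $V$. Then $\gamma\equiv w_2(V)^2\pmod2$. As $H^2(Y,\Z/2)$ is generated by the hyperplane class, we get $\gamma\in\Z\eta+2H^4(Y,\Z)$. This contradicts $k=1$.
\end{proof}

\subsection{Matrix factorizations}\label{sec:mf}
It is convenient to grade $S=\C[x_0,\dots,x_5]$ by $\deg x_i=2$. A \emph{factorization} of $F$ is a graded free $S$-module $E$ of finite rank with an endomorphism $D$ of degree $3$ such that $D^2=F\cdot\id$. For two factorizations, $\Hom_S(E,E')$ has the differential $f\mapsto D'f-(-1)^{\deg f}fD$. We write $H^k(E,E')$ for its cohomology in degree $k$.

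With $H^0$ as morphisms we obtain the usual triangulated category of graded matrix factorizations. Let $\sR$ be the functor which lowers all degrees by one and changes the sign of $D$. Then
\[
H^k(E,E')=\Hom(E,\sR^kE'),\qquad \sR^3=[1],
\]
and $\sR^2$ is the usual grading shift. By Orlov's theorem \cite{Orl} this category is equivalent to $\Ku(Y)$. Serre duality is given by traces $\Tr\colon\Ext^2(E,E)\to\C$, which satisfy $\Tr(fg)=-\Tr(gf)$ on classes in $\Ext^1$ \cite{Mur}.

We recall some facts from \cite{Eis}. A factorization is \emph{minimal} if $D\otimes_S\C=0$. Every factorization is the sum of a minimal one and a contractible one, and the space of generators of the minimal part is
\[
\overline E:=H^*(E\otimes_S\C,\,D\otimes_S\C).
\]
The cokernel of $D\colon E^{\rm even}\to E^{\rm odd}$ defines a vector bundle $\cok E$ on $Y$. It is a sum of line bundles when $E$ is contractible. We call a minimal factorization \emph{linear} if $\overline E$ is concentrated in degrees $0$ and $1$. The functor $\cok$ identifies linear factorizations with Ulrich bundles $U$, and $\dim\overline E_0=\dim\overline E_1=3\,\mathrm{rk}\,U$. We normalize Orlov's equivalence so that such an $E$ corresponds to $U(-1)$.

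Suppose that $F=\sum_{i=1}^cl_iq_i$ for independent linear forms $l_i$. The associated \emph{Koszul factorization} is
\[
K=S\otimes{\textstyle\bigwedge}(\theta_1,\dots,\theta_c),\qquad \deg\theta_i=-1,\qquad D=\sum_i\Big(l_i\frac{\partial}{\partial\theta_i}+q_i\theta_i\Big).
\]
By \cite[Lemma 4.2]{Dyc}, the projection $K\to S/(l_1,\dots,l_c)$ induces an isomorphism
\begin{equation}\label{eq:koszul}
H^*(E,K)\cong H^*\big(\Hom_S(E,S/(l_1,\dots,l_c))\big)
\end{equation}
for every $E$. In particular $K$ depends, up to isomorphism, only on the ideal $(l_1,\dots,l_c)$.

\section{Deformations of a sum of planes}\label{sec:planes}

The goal of this section is Proposition \ref{prop:main}, which produces Ulrich bundles from representations of a quiver attached to a configuration of planes.

\subsection{The quiver of a configuration of planes}
For a plane $P\subset Y$, let $K_P$ be the Koszul factorization of its ideal, shifted so that the generator $1$ has degree $2$. It has $1,3,3,1$ generators in degrees $2,1,0,-1$.

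\begin{lem}\label{lem:ext}
We have $\Ext^1(K_P,K_P)=0$ and $\Ext^2(K_P,K_P)=\C$. If $P\neq P'$, then $\Ext^2(K_P,K_{P'})=0$ and $\dim\Ext^1(K_P,K_{P'})=1-P\cdot P'$. If $P$ and $P'$ are disjoint, a non-zero class in $\Ext^1(K_P,K_{P'})$ induces an isomorphism $(\overline K_P)_{-1}\to(\overline K_{P'})_2$.
\end{lem}

\begin{proof}
Let $c$ be the codimension of $P\cap P'$ in $P$, with $c=3$ for disjoint planes. Write $I_P=(l_1,l_2,l_3)$ and $I_{P'}=(l'_1,\dots,l'_c,l_{c+1},\dots,l_3)$. Since $F\in I_P\cap I_{P'}$, we can write $F=\sum l_iq_i$ with $q_1,\dots,q_c\in I_{P'}$. Then $\Hom_S(K_P,S/I_{P'})$ is the Koszul complex of the sequence
\[
l_1,\dots,l_c,q_{c+1},\dots,q_3
\]
in $S/I_{P'}$. This sequence is regular, since a common zero in $P'$ would be a singular point of $Y$. So the cohomology is the quotient of $S/I_{P'}$ by the sequence, and it is generated by the map $\theta_1\cdots\theta_c\mapsto1$, of degree $c$. By \eqref{eq:koszul},
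\[
\sum_k\dim H^k(K_P,K_{P'})\,t^k=t^c(1+t^2)^{3-c}.
\]
All the claims follow, as $\Ext^i=H^{3i}$.
\end{proof}

Fix planes $P_1,\dots,P_n\subset Y$, and write $K_i=K_{P_i}$. We call the planes \emph{independent} if the classes $\eta,P_1,\dots,P_n$ are linearly independent. Let $\mathrm{Cub}$ be the space of cubic forms.

\begin{lem}\label{lem:semireg}
If the planes are independent, the map $\mathrm{Cub}\to\bigoplus_i\Ext^2(K_i,K_i)$, $G\mapsto G\cdot\id$, is surjective.
\end{lem}

\begin{proof}
Consider one plane $P$, with $F=\sum l_iq_i$. The $l_i$ and $q_i$ act null-homotopically on $K_P$, and a null-homotopic map has entries in the ideal they generate. So the kernel of $\mathrm{Cub}\to\Ext^2(K_P,K_P)$ consists of the cubics in $(l_i,q_i)$, and these form a hyperplane. Such a cubic is tangent at $F$ to a family $\sum(l_i+tl_i')(q_i+tq_i')$, along which the class $P$ remains Hodge. Thus the kernel is the preimage of $P^\perp$ under the derivative $\mathrm{Cub}\to H^{2,2}(Y)_{\rm prim}$ of the period map. This derivative is surjective, and the primitive parts of the $P_i$ are linearly independent.
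\end{proof}

Let $Q$ be a quiver with vertices $1,\dots,n$ and with $1-P_i\cdot P_j$ arrows between $i\neq j$, oriented arbitrarily. Its double $\overline Q$ has an additional reversed arrow $\alpha^*$ for each arrow $\alpha$. Choose bases $\varphi_\alpha,\varphi_{\alpha^*}$ of the spaces $\Ext^1(K_i,K_j)$ which are dual under Serre duality. For vector spaces $V_i$, set $E=\bigoplus_i K_i\otimes V_i$. By Lemma \ref{lem:ext}, an element $x\in\Ext^1(E,E)$ is a representation of $\overline Q$ on the spaces $V_i$, and $\Ext^2(E,E)=\bigoplus_i\End(V_i)$. The Yoneda square is the moment map
\[
\mu(x)=\sum_{\alpha\in Q}[x_\alpha,x_{\alpha^*}].
\]
The spaces $\overline E_{-1}$ and $\overline E_2$ are both identified with $\bigoplus_i V_i$, and $x$ induces a map between them of the form
\begin{equation}\label{eq:theta}
\Theta(x)=\sum_{\alpha\in\overline Q}c_\alpha x_\alpha .
\end{equation}
By Lemma \ref{lem:ext}, the constant $c_\alpha$ is non-zero whenever $\alpha$ joins two disjoint planes.

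\subsection{The main construction}

\begin{prop}\label{prop:main}
Let $P_1,\dots,P_n\subset Y$ be independent planes, and let $x$ be a representation of $\overline Q$ of dimension vector $(a_i)$ such that
\begin{enumerate}
\item[(a)] $\mu(x)$ is a scalar at each vertex;
\item[(b)] $\End(x)=\C$;
\item[(c)] $\Theta(x)$ is invertible.
\end{enumerate}
Put $\gamma=\sum a_iP_i$, and let $d$ be the discriminant of the saturation of $\langle\eta,\gamma\rangle$. Then a general cubic fourfold in $\CC_d$ carries an Ulrich bundle of rank $r=\sum a_i$.
\end{prop}

\begin{proof}
\textbf{Step 1:} We deform $E$ together with $F$. Let $\gl^j$ be the finite-dimensional space of endomorphisms of $E$ of degree $3j$, with differential $\partial=[D,-]$. Choose splittings $\gl^j=B^j\oplus\Ext^j(E,E)\oplus C^j$, where $B^j$ is the space of boundaries and $\partial\colon C^j\to B^{j+1}$ is an isomorphism. Let $\pi$ be the projection of $\gl^2$ to $B^2\oplus\Ext^2(E,E)$. For $u\in\gl^1$ and $G\in\mathrm{Cub}$ put
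\[
\Omega(u,G)=(D+u)^2-(F+G)\id=\partial u+u^2-G\id .
\]
This element is killed by $\partial+[u,-]$, which is injective on $C^2$ for small $u$. Hence, for small $u$, the equation $\pi\Omega(u,G)=0$ implies that $(E,D+u)$ is a factorization of $F+G$.

For $x'\in\Ext^1(E,E)$ and $w\in C^1$ set
\[
f_\varepsilon(x',w,G)=\varepsilon^{-2}\,\pi\Omega(\varepsilon x'+\varepsilon^2w,\varepsilon^2G)=\partial w+\pi(x'^2-G\id)+O(\varepsilon).
\]
This is a polynomial in $\varepsilon$. By (a) and Lemma \ref{lem:semireg}, the map $f_0$ has a zero of the form $(x,w_0,G_0)$. The image of $d\mu_x$ is the annihilator of $\End(x)$ for the trace pairing. By (b), it is the hyperplane of elements of total trace zero. Lemma \ref{lem:semireg} now shows that $f_0$ is a submersion at $(x,w_0,G_0)$, and that the projection $f_0^{-1}(0)\to\mathrm{Cub}$ has corank one there.

By the implicit function theorem, for small $\varepsilon$ the zero set of $f_\varepsilon$ near this point is a non-empty manifold, and its projection to $\mathrm{Cub}$ has corank at most one. Fix a small $\varepsilon\ne0$. We obtain factorizations $E'=(E,D')$ of smooth cubics $F'=F+\varepsilon^2G$, and these cubics contain a submanifold of codimension one in $\mathrm{Cub}$.

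\textbf{Step 2:} We find the Ulrich bundle. The generators of $E$ lie in degrees $-1,\dots,2$, so the only component of $D'\otimes_S\C$ goes from degree $-1$ to degree $2$. It equals $\varepsilon\Theta(x')+O(\varepsilon^2)$, which is invertible by (c). Hence $\overline{E'}$ is concentrated in degrees $0$ and $1$, with dimension $3r$ in each. So $\cok E'$ is the sum of an Ulrich bundle $U$ of rank $r$ and of line bundles.

\textbf{Step 3:} We compute $\gamma(U)$. The bundle $\cok K_P$ has rank $2$, and $D$ followed by the projection to $S\cdot1$ maps it onto a twist of the ideal sheaf of $P$. The kernel is reflexive of rank one, hence a line bundle. Thus $\ch_2(\cok E)\equiv-\gamma$ modulo $\Q\eta$. The cokernels form a flat family, so $\gamma(U)$ agrees with the parallel transport of $\gamma$ modulo $\Q\eta$. Both classes have degree $r$, so they are equal.

Therefore all the cubics $F'$ lie in $\CC_d$. By Step 1 they are Zariski dense in this irreducible divisor. We conclude because carrying an Ulrich bundle of rank $r$ is a constructible condition.
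\end{proof}

\section{Application: the Ulrich complexity}\label{sec:small}

In this section we apply Proposition \ref{prop:main} with all $a_i=1$. Since every smooth cubic fourfold carries an Ulrich bundle of rank $6$ by \cite{FK}, Theorem \ref{thm:A} is a consequence of the next statement.

\begin{thm}\label{thm:small}
A very general $Y\in\CC_d$ carries an Ulrich bundle of rank $r\le5$ exactly in the following cases:
\[
(r,d)=(2,14),\ (3,18);\qquad r=4,\ d=8,14,\dots,38;\qquad r=5,\ d=8,14,\dots,50,
\]
where in the last two cases $d$ runs through the integers congruent to $2$ modulo $6$.
\end{thm}

\begin{proof}
No other case occurs, by Proposition \ref{prop:necessary}. For existence, consider a smooth cubic
\[
g(x_0,\dots,x_3)+f(x_4,x_5)=0 .
\]
It contains the cubic surface $\Sigma=\{g=x_4=x_5=0\}$ and the three points $p_1,p_2,p_3$ given by $f=x_0=\dots=x_3=0$. For a line $L\subset\Sigma$, let $L^{(i)}$ be the plane spanned by $L$ and $p_i$. Looking at how these planes meet, we find
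\begin{equation}\label{eq:81}
L^{(i)}\cdot M^{(i)}=1-2L\cdot M,\qquad L^{(i)}\cdot M^{(j)}=L\cdot M\quad(i\ne j).
\end{equation}
We use Schl\"afli's notation for the lines. The $a_i$ are pairwise skew, $c_{jk}$ meets $a_i$ if and only if $i\in\{j,k\}$, and two lines $c_{jk}$ with exactly one common index are skew. Consider the planes
\[
P_1=a_1^{(1)},\quad P_2=a_2^{(2)},\quad P_3=a_3^{(3)},\quad P_4=M^{(1)},\quad P_5=N^{(2)},
\]
where the skew lines $M,N$ are taken from a column of the following table.
\[
\begin{array}{c|cccccccc}
d&8&14&20&26&32&38&44&50\\\hline
M&c_{14}&c_{14}&c_{14}&c_{14}&c_{12}&c_{24}&c_{24}&c_{23}\\
N&c_{24}&c_{12}&c_{45}&c_{15}&c_{14}&c_{45}&c_{14}&c_{34}\\
\nu&-2&-1&0&1&2&3&4&5
\end{array}
\]
The planes $P_1,P_2,P_3$ are pairwise disjoint, and so are $P_4,P_5$. The last row lists $\nu=(P_1+P_2+P_3)\cdot(P_4+P_5)$. For $d\le44$ the plane $P_3$ contributes nothing to $\nu$.

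\emph{Independence.} Let $\overline L$ be the projection of $L$ to $K_\Sigma^\perp\otimes\Q$, with the sign of the intersection form reversed. Let $e_1,e_2,e_3$ be roots of $A_2$ with sum zero. By \eqref{eq:81}, the primitive parts of the classes $L^{(i)}$ have the same Gram matrix as the vectors $\overline L\otimes e_i$. A relation $\sum z_i\otimes e_i=0$ means $z_1=z_2=z_3$. In our case $z_1\in\langle\overline a_1,\overline M\rangle$, $z_2\in\langle\overline a_2,\overline N\rangle$ and $z_3\in\langle\overline a_3\rangle$. The Gram matrix of the $\overline L$ has entries $\frac13-L\cdot L'$, and one checks that for three distinct lines it is singular only if they meet pairwise. So $\overline a_1,\overline M,\overline a_3$ are independent, and so are $\overline a_2,\overline N$. Hence the five planes are independent.

\emph{The representation.} For $r=2,3,4,5$ we use the planes with indices in $\{1,2\}$, $\{1,2,3\}$, $\{1,2,4,5\}$, $\{1,\dots,5\}$ respectively. Let $x$ be a general representation with all $V_i$ of dimension one. Condition (a) is automatic. Condition (b) holds if $Q$ is connected. This is clear for $r=2,3$. For $r=4,5$ there are $2(r-2)-\nu$ arrows between $\{4,5\}$ and the other vertices, and this number is positive in the stated range of $d$. Finally, $\det\Theta$ is a non-zero polynomial in $x$, as it contains the monomial attached to the permutation $(12)$, $(123)$, $(12)(45)$ or $(123)(45)$. This gives (c).

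\emph{The discriminant.} The sum $\gamma$ of the chosen planes has $\disc\gamma=14,18$ for $r=2,3$. For $r=4,5$ we have $\gamma^2=3r+2\nu$, so $\disc\gamma=20+6\nu=d$. The saturation of $\langle\eta,\gamma\rangle$ has even discriminant greater than $6$. So this lattice is saturated, unless $d=32$ and $\gamma\in\Z\eta+2H^4(Y,\Z)$. In that case $\gamma\cdot P$ would have the same parity for all planes $P$. However, for $d=32$ and $r=4,5$ we compute $\gamma\cdot a_1^{(1)}=3$ and $\gamma\cdot a_5^{(1)}=2$. Now Proposition \ref{prop:main} applies.
\end{proof}

\section{Application: Ulrich bundles of large rank}\label{sec:large}

To prove Theorem \ref{thm:B} we keep the configuration of planes fixed and let the multiplicities grow. We first construct the configuration, then find suitable dimension vectors, and finally build the representations.

\subsection{A cubic fourfold with thirteen planes}
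We recall some facts on the lattice $E_{10}$ from \cite[Chapter 5]{Kac}, with the sign of the form reversed. The simple roots $\alpha_1,\dots,\alpha_{10}$ have square $-2$, and adjacent ones have product $1$. There is a decomposition
\[
E_{10}=(\Z e\oplus\Z f)\oplus E_8(-1),\qquad (e,e)=(f,f)=0,\quad(e,f)=1,
\]
where $e$ is the null root of the affine subdiagram and $f-e$ is a simple root. The roots are exactly the non-zero vectors of square at least $-2$. The Weyl group $\WW$ is the group of all isometries preserving the positive cone. The height of a vector is $\hgt v=(v,\rho)$, where
\[
\rho=31e+30f+\overline\rho,\qquad(\overline\rho,\overline\rho)=-620,\qquad(\rho,\rho)=1240 .
\]

Let $Q$ be the following graph. Take the diagram $E_{10}$ on the vertices $1,\dots,10$, and a separate edge with vertices $11,12$. Then join a new vertex $0$ to each of these twelve vertices by one edge. We orient the latter edges towards $0$, and the others arbitrarily.

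\begin{lem}\label{lem:config}
There is a smooth cubic fourfold with independent planes $P_0,\dots,P_{12}$ whose quiver is $Q$, such that $\eta,P_0,\dots,P_{12}$ span a saturated sublattice $N\subset H^4(Y,\Z)$.
\end{lem}

\begin{proof}
With the form $(\ ,\ )$, the group $H^4(Y,\Z)$ is an even lattice of signature $(3,20)$ and determinant $\pm2$. So it is isometric to
\[
E_{10}\oplus E_8(-1)\oplus\langle e_1,f_1\rangle\oplus\langle e_2,f_2\rangle\oplus\Z\xi,
\]
where the $\langle e_i,f_i\rangle$ are hyperbolic planes and $(\xi,\xi)=-2$. The class $\eta$ has square $6$ and divisibility $2$. By Eichler's criterion \cite{GHS}, we may send it to any vector with these invariants. Let $P_i=\alpha_i$ for $1\le i\le10$, and let $P_{11},P_{12}$ be adjacent simple roots of the summand $E_8(-1)$. Put $\varrho=\rho-P_{11}-P_{12}$ and
\[
\eta=2(\varrho+e_1-618f_1)+\xi,\qquad P_0=\varrho-1237f_1+e_2-620f_2 .
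\]
Then $(\eta,\eta)=6$, $(\eta,P_i)=2$ and $(P_i,P_i)=-2$, and $(P_i,P_j)$ is the number of edges between $i\neq j$. Since $(\eta,-)=2\deg$, this says $\deg P_i=1$, $P_i^2=3$ and $(P_i,P_j)=1-P_i\cdot P_j$. Looking at the coefficients of $\xi$ and $e_2$, we see that $N$ is saturated of rank $14$.

By \cite{Laz,Loo}, the image of the period map is the complement of the loci of discriminants $2$ and $6$. So it suffices to show that $\disc\gamma>6$ for all $\gamma\in N\setminus\Z\eta$. Indeed, $N$ is then positive definite, and it is the lattice of Hodge classes of a smooth cubic with very general period in $N^\perp$.

Modulo $\eta$, write $\gamma=bP_0+b'P_{11}+b''P_{12}+v$ with $v\in E_{10}$. Put $h=\hgt v$, $s=b'+b''$ and $y=h+s$. A direct computation gives
\[
\disc\gamma=A+B-3(v,v),\qquad A=2(y^2-by+4b^2),\quad B=6(b'^2-b'b''+b''^2).
\]
Note that $A+B\ge\frac32(y^2+s^2)\ge\frac34h^2$. There are four cases.
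\begin{itemize}
\item If $(v,v)\le-4$, then $\disc\gamma\ge12$.
\item If $(v,v)=-2$, then $v$ is a root, so $h\neq0$ and $\disc\gamma>6$.
\item If $v\ne0$ and $(v,v)\ge0$, then $v$ is an imaginary root, so $|h|\ge3$. The signature of $E_{10}$ gives $(v,v)\le h^2/1240$. Hence $\disc\gamma\ge9(\frac34-\frac3{1240})>6$.
\item Let $v=0$. If $b\ne0$, then $A\ge\frac{15}2$. If $b=0$, then $B\ge6$, and equality forces $A=2s^2>0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Roots of given height and square}
We identify the root lattice of $Q$ with the span of the $P_i$.

\begin{lem}\label{lem:heights}
Let $\omega=ye+zf+\overline\omega\in E_{10}$, where $z>0$ is prime to $30$ and $\overline\omega$ is non-zero modulo each prime factor of $z$. There is a constant $C$, depending only on $(z,\overline\omega)$, such that every integer $h\ge\hgt\omega+C$ is the height of an element of $\WW\omega$. Moreover, every primitive vector of positive square and positive height is $\WW$-conjugate to a vector of this form.
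\end{lem}

\begin{proof}
For $\beta\in E_8(-1)$ put $q(\beta)=-\frac12(\beta,\beta)$. The transvection
\[
t_\beta(\omega)=\omega+z\beta+\big(zq(\beta)-(\overline\omega,\beta)\big)e
\]
belongs to $\WW$, and it changes the height by
\[
30z\,q(\beta)+(z\overline\rho-30\overline\omega,\beta).
\]
This polynomial takes every value in $\Z_p$ for every prime $p$. If $p\mid30z$, it is a non-zero linear form modulo $p$, and Hensel's lemma applies. If $p\nmid30z$, we complete the square and get a unimodular form of rank $8$. A positive definite quadratic polynomial in at least five variables represents every sufficiently large integer which it represents locally \cite[Theorem 4.9]{CO}. This proves the first claim.

Now let $\omega$ be primitive, of positive square and positive height. The function
\[
\beta\mapsto(t_\beta\omega,f)=y+zq(\beta)-(\overline\omega,\beta)
\]
takes positive values. It does not vanish identically modulo any prime, since this would make $y$, $z$ and $\overline\omega$ vanish modulo that prime. So it takes a value $z'$ prime to $30(\omega,\omega)$. Apply the corresponding $t_\beta$, and then the reflection exchanging $e$ and $f$. We obtain a vector $y'e+z'f+\overline\omega'$ with $(\overline\omega',\overline\omega')\equiv(\omega,\omega)\pmod{z'}$, as required.
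\end{proof}

\begin{lem}\label{lem:roots}
Let $h$ be sufficiently large, and let $m<16h$ be even.
\begin{enumerate}
\item If $m\ge-2$, there is a primitive positive root $v\in E_{10}$ of height $h$ with $(v,v)=m$.
\item If $m\ge0$, there is $v\in E_{10}$ of height $h$ with $(v,v)+2h=m$, such that $P_0+v$ is a positive root of $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix the prime $z=499$. For each even residue class modulo $2z$, fix a vector $\overline\omega\in E_8(-1)$, non-zero modulo $z$, whose square lies in that class. For every even $m$ we obtain a primitive vector $\omega_m=ye+zf+\overline\omega$ of square $m$, with
\[
\hgt\omega_m=\frac{15m}{499}+O(1).
\]
Only finitely many pairs $(z,\overline\omega)$ occur. So Lemma \ref{lem:heights} applied to $\omega_m$ proves (1).

For (2), recall that the sum of a root and a real root is a root if their product is positive \cite[Proposition 5.1]{Kac}. Since $(P_0,v)=\hgt v$, the vector $P_0+v$ is a root for every positive root $v$ of $E_{10}$. Put $\omega=v+\rho$. The equation $(v,v)+2\hgt v=m$ becomes $(\omega,\omega)=m+1240$. The group $\WW$ fixes $P_0-\rho$, so if $P_0+v$ is a root, then so is $P_0-\rho+w\omega$ for all $w\in\WW$. Thus we may start from a solution of any height, provided that Lemma \ref{lem:heights} lets us move $\omega$ to height $h+1240$.

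If $m$ is larger than an absolute constant $m_0$, take $\omega=\omega_{m+1240}$. Then $v=\omega-\rho$ has positive height and square $(1-\frac{30}{499})m+O(1)>0$. So $v$ is a positive root, and we conclude as in (1).

For each of the finitely many $m\le m_0$, it is enough to find one solution with $\omega$ primitive. This holds as soon as $v$ is orthogonal to a simple root $\alpha_i$, because then $(\omega,\alpha_i)=1$. Write $m=60n+2j$ with $0\le j\le29$.

If $j\le28$, take $v=ne+\alpha$, where $\alpha$ is a root of $E_8$ of height $j+1$. Every root $\alpha$ of $E_8$ is orthogonal to a simple root of $E_8$. This is clear if $\pm\alpha$ is simple. Otherwise, if it failed, all products with simple roots would be $\pm1$. Then $\alpha\equiv\overline\rho\pmod2$, which gives $-2\equiv-620\pmod4$, a contradiction.

If $j=29$, take $v=ne+\alpha+\alpha'$, where $\alpha$ is the highest root of $E_8$ and $\alpha'$ is a root of height $2$ in $\alpha^\perp=E_7$. Then $P_0+v$ is a root, as $(P_0+ne+\alpha,\alpha')=2$. Moreover, $v$ is orthogonal to a simple root of $E_7$.
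\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{prop}\label{prop:large}
Let $r$ be sufficiently large, and let $m<8r-24$ be even. Assume $m\ge-2$ if $r$ is even, and $m\ge0$ if $r$ is odd. Then a general cubic fourfold in $\CC_{2r^2-3m}$ carries an Ulrich bundle of rank $r$.
\end{prop}

\begin{proof}
We use the planes of Lemma \ref{lem:config}. By \cite[Theorem 1.2]{CB}, applied with a generic parameter, every primitive positive root of $Q$ is the dimension vector of a simple representation of $\overline Q$ satisfying condition (a) of Proposition \ref{prop:main}.

For any representation, put $V=\bigoplus_{i\ne0}V_i$ and collect the arrows at the vertex $0$ into maps $p\colon V\to V_0$ and $q\colon V_0\to V$. Their contribution to $\mu$ is $pq$ at the vertex $0$, and it is given by the diagonal blocks of $-qp$ at the other vertices. Since $P_0$ is disjoint from the other planes, \eqref{eq:theta} reads
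\[
\Theta=\begin{pmatrix}0&pC\\C'q&\Theta'\end{pmatrix}\quad\text{on }V_0\oplus V.
\]
Here $C$ and $C'$ act by non-zero constants on each $V_i$, and $\Theta'$ involves only the arrows away from $0$.

\textbf{Case $r=2h$.} Take $v$ as in Lemma \ref{lem:roots}(1), and a simple representation of dimension $v$ satisfying (a). Extend it by $V_0=V$ and $p=q=\id$. Conditions (a), (b) and (c) are clear. The class $\gamma=hP_0+v$ has degree $r$ and $(\gamma,\gamma)=(v,v)=m$.

\textbf{Case $r=2h+3$.} Take $v$ as in Lemma \ref{lem:roots}(2), and a simple representation of dimension $P_0+v$ satisfying (a). Add $V_{11}=V_{12}=\C$, with general scalars on the six arrows of the triangle $\{0,11,12\}$. The result satisfies (a) and (b), and $\lambda=pq$ is non-zero. The scalar
\[
\kappa=p\,C'^{-1}\Theta'C^{-1}q
\]
is non-zero too, since it is a non-constant affine function of the arrow $11\to12$.

We now apply the reflection of \cite{CBH} at the vertex $0$. That is, we replace $V_0$ by $\ker p$, the map $q$ by the inclusion $\tilde q$, and the map $p$ by $\tilde p=qp-\lambda$. Then $\tilde p\tilde q=-\lambda$ and $\tilde q\tilde p=qp-\lambda$, so (a) still holds. An endomorphism of the new representation is determined by its action on $V$, which commutes with $qp$. It therefore defines an endomorphism of the old representation, and (b) holds.

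Let $(u_0,u)$ be in the kernel of the new $\Theta$. Then $Cu\in\ker\tilde p=\mathrm{im}\,q$, say $Cu=q(t)$. Applying $pC'^{-1}$ to the equation $C'u_0+\Theta'u=0$ gives $\kappa t=0$. Hence $u=0$ and $u_0=0$, which proves (c). The new dimension vector is $\gamma=(h+1)P_0+P_{11}+P_{12}+v$. It has degree $r$, and $(\gamma,\gamma)=(v,v)+2h=m$.

In both cases $\gamma$ is primitive in $N/\Z\eta$. So $\langle\eta,\gamma\rangle$ is saturated of discriminant $2r^2-3m$, and Proposition \ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The conditions are necessary by Proposition \ref{prop:necessary}. Rank $6$ occurs on every smooth cubic by \cite{FK}. Rank $9$ occurs on a dense open set of cubics by \cite{IM}, and this set meets all but finitely many $\CC_d$. Direct sums give all the ranks in (1).

Let $(r,d)$ satisfy (2) or (3). If $r>6$ and $d\le2(r-6)^2$, then $(r-6,d)$ satisfies (2), and we conclude by induction, adding a bundle of rank $6$. Otherwise, $r\ge\sqrt{(d-6)/2}$ is large when $d$ is, and the even integer $m=(2r^2-d)/3$ is smaller than $8r-24$. So Proposition \ref{prop:large} applies.
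\end{proof}

\begin{question}\label{q:all}
Does the criterion of Theorem \ref{thm:B} hold for all $d$ and all $r\ge4$? It does for $r\le6$, by Theorem \ref{thm:small} and \cite{FK}.
\end{question}

\section{Stability and moduli of Ulrich bundles}\label{sec:moduli}

In this section $Y$ is an arbitrary smooth cubic fourfold. We realize the moduli spaces of stable Ulrich bundles as open subsets of Bridgeland moduli spaces, and we deduce Theorem \ref{thm:C}.

\subsection{The Gepner stability condition}
By \cite[Theorem 1.2]{ALT} or \cite[Theorem 1.1]{Wu}, there is a numerical stability condition $\sigma=(\PP,Z)$ on $\Ku(Y)$ with
\begin{equation}\label{eq:gepner}
\sR\,\PP(\phi)=\PP(\phi+\tfrac13),\qquad Z(\sR E)=e^{\pi i/3}Z(E).
\end{equation}
The numerical Grothendieck group, with the form $-\chi$, contains a lattice $A_2=\langle\lambda_1,\lambda_2\rangle$. The functor $\sR^2$ acts trivially on $A_2^\perp$, and on $A_2$ by the rotation of order $3$ taking $\lambda_1$ to $\lambda_2$, see \cite{AT,Huy}. So $Z$ vanishes on $A_2^\perp$, and it is a similarity on $A_2\otimes\R$. Hence there is $c>0$ such that
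\begin{equation}\label{eq:chi}
\chi(T,E)=\chi(E,T)=-c\,\mathrm{Re}\big(Z(E)\overline{Z(T)}\big)\qquad\text{whenever }[T]\in A_2\otimes\Q .
\end{equation}

The results on moduli spaces that we need concern the component $\Stab^\dag(\Ku(Y))$ containing the stability conditions of \cite{BLMS}. So we first locate $\sigma$.

\begin{prop}\label{prop:compare}
Up to the action of $\widetilde{\mathrm{GL}}{}_2^+(\R)$, the stability condition $\sigma$ is the one constructed in \cite{BLMS}.
\end{prop}

\begin{proof}
Let $\sigma'=(\PP',Z')$ be the latter. For a line $\ell\subset Y$, let $T_\ell$ be the projection of $\OO_\ell[-1]$ to $\Ku(Y)$ considered in \cite{LPZ1,LPZ2}. It has class $\lambda_1+\lambda_2$, and it corresponds to the Koszul factorization of $\ell$ up to a power of $\sR$. By \cite[Theorem 1.1]{LPZ1}, these objects are $\sigma'$-stable, and their moduli space is the Fano variety of lines.

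They are also $\sigma$-stable. Indeed, $\ell$ lies on a smooth hyperplane section $X$. By \cite[Proposition 3.1]{Wu}, the objects of $\Ku(X)$ with $\sigma$-semistable push-forward are the semistable objects of a stability condition of Gepner type. This one is Serre-invariant, so the ideal sheaf of $\ell$ in $X$ is stable by \cite{PY}. Hence $T_\ell$ is $\sigma$-semistable. It is stable because $Z$ factors through the dual lattice $A_2^*$, in which $\lambda_1+\lambda_2$ is primitive.

The central charge $Z'$ vanishes on $A_2^\perp$ by \cite[Section 9]{BLMS}. By \cite[Proposition 2.15 and Remark 5.2]{LPZ2}, we may take $Z'(\lambda_1)=3-4i$ and $Z'(\lambda_2)=8i$. So $Z$ and $Z'$ induce the same orientation of $A_2\otimes\R$. Using the group action, we may thus assume that $Z=Z'$ and that the $T_\ell$ have phase $0$ for both stability conditions. We claim that
\begin{equation}\label{eq:close}
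\PP(\le0)\subset\PP'(\le\tfrac12),\qquad\PP(\ge0)\subset\PP'(\ge-\tfrac12),
\end{equation}
and that the same holds with $\PP$ and $\PP'$ exchanged. We prove the first inclusion, as the other three are symmetric or dual to it.

Suppose that $G\in\PP(\le0)$ does not lie in $\PP'(\le\frac12)$. Let $n\ge0$ be maximal such that the part $A$ of $G$ with $\sigma'$-phases in $(n+\frac12,n+\frac32]$ is non-zero. By phase reasons, $\Hom(T_\ell[j],A)$ injects into $\Hom(T_\ell[j],G)$ for $j\geq n$. The latter group vanishes for all $\ell$ if $j>0$, and for all but finitely many $\ell$ if $j=0$. For $j<n$, Serre duality gives $\Hom(T_\ell[j],A)=0$. So $\chi(T_\ell[n],A)=\dim\Hom(T_\ell[n],A)$ for every $\ell$, and this number is zero. Thus $\Ext^*(T_\ell,A)=0$ for every $\ell$. Then the class of $A$ lies in the kernel of the Mukai homomorphism from $(\lambda_1+\lambda_2)^\perp$ to the second cohomology of the Fano variety. This map is injective \cite[Theorem 29.2]{BLM}, while $Z(A)\neq0$. This proves the claim.

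We finish as in \cite[Lemma 6.4]{Bri}. Let $G\in\PP(\le0)$. By \eqref{eq:close} there is a triangle $A\to G\to B$ with $A\in\PP'((0,\frac12])$ and $B\in\PP'(\le0)$. Then $A\in\PP(\ge-\frac12)$, and $A\in\PP(\le0)$ because it is an extension of $G$ by $B[-1]$. Comparing the signs of $\mathrm{Im}\,Z(A)$ gives $A=0$. By symmetry $\PP(\le0)=\PP'(\le0)$, so $\sigma=\sigma'$.
\end{proof}

\subsection{Semistability of Ulrich bundles}
Let $W$ be the Koszul factorization of $(x_0,\dots,x_5)$. By \eqref{eq:koszul} we have $H^k(E,W)=(\overline E_{-k})^*$ for every $E$. In particular $\End(W)=\C$. Moreover, $\chi(E,W\oplus\sR^2W\oplus\sR^4W)=\sum(-1)^k\dim\overline E_k=0$ for all $E$. So $[W]\in A_2\otimes\Q$.

\begin{lem}\label{lem:W}
The object $W$ is $\sigma$-semistable.
\end{lem}

\begin{proof}
Let $A\to W$ be the first Harder--Narasimhan factor, represented by a minimal factorization. Let $\mathrm{Kos}$ be the Koszul resolution of $\C$ over $S$, with exterior generators in degree $-1$. The factorization $A\otimes\mathrm{Kos}$ is an iterated extension of copies of $\sR^jA$ with $j\ge0$. So all its phases are at least $\phi(A)$.

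For every $E$, the augmentation $\Hom_S(E,A\otimes\mathrm{Kos})\to\Hom_S(E,\overline A)$ is a quasi-isomorphism. By \eqref{eq:koszul}, it follows that $A\otimes\mathrm{Kos}$ is a direct sum of objects $\sR^kW$. It also follows that $A\to W$ factors through the inclusion $A\to A\otimes\mathrm{Kos}$, because it corresponds to a linear form on $\overline A$. By the bound on phases, the map $A\otimes\mathrm{Kos}\to W$ factors through $A$. Hence $A$ is a direct summand of $A\otimes\mathrm{Kos}$. Since $W$ is indecomposable, some $\sR^kW$ is a summand of $A$, and we conclude by \eqref{eq:gepner}.
\end{proof}

Rotate $\sigma$ so that $W$ has phase $\frac76$. For $t\in\frac16+\frac13\Z$, let $W_t$ be the object $\sR^kW$ of phase $t$. Using Serre duality we get
\begin{equation}\label{eq:betti}
\Hom(E,W_t)=(\overline E_{7/2-3t})^*,\qquad\Hom(W_t,E)=\overline E_{-5/2-3t}.
\end{equation}

\begin{prop}\label{prop:ss}
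Every linear factorization lies in $\PP(0)$, and its subobjects and quotients in $\PP(0)$ are linear. In particular, an Ulrich bundle $U$ is stable if and only if $U(-1)$ is $\sigma$-stable.
\end{prop}

\begin{proof}
Let $E$ be linear, and let $B$ be its last Harder--Narasimhan factor. Choose $t$ with $\frac12<t-\phi(B)\le\frac56$. Then $\chi(B,W_t)>0$ by \eqref{eq:chi}. The groups $\Ext^{2j}(B,W_t)$ with $j\ne0$ vanish, by phase reasons and Serre duality. So $\Hom(B,W_t)\ne0$, and this group injects into $\Hom(E,W_t)$. By \eqref{eq:betti} we get $t\ge\frac56$, hence $\phi(B)\ge0$. The dual argument shows that the first factor has phase at most $0$. Thus $E\in\PP(0)$.

Any $G\in\PP(0)$ has $\overline G_j=0$ unless $-2\le j\le3$, by \eqref{eq:betti}. Also $\dim\overline G_2=\dim\overline G_{-1}$, since $\chi(G,W_{1/2})=0$. Now let $0\to A\to E\to B\to0$ be exact in $\PP(0)$, with $A$ and $B$ minimal. By \eqref{eq:betti}, $\overline A_{-1}$ and $\overline A_{-2}$ inject into $\overline E$, so they vanish. Hence $\overline A_2=0$. If $a$ were a generator of $A$ of degree $3$, then $Da$ would have cubic coefficients. So $D^2a$ would have coefficients of degree at least four in the $x_i$, contradicting $D^2a=Fa$. Thus $A$ is linear.

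Dually, $\overline B_3=\overline B_2=\overline B_{-1}=0$. A generator of $B$ of degree $-2$ would be killed by $D$, by minimality. So $B$ is linear as well. The triangle formed by $A$, $E$ and $B$ is then a short exact sequence of Ulrich bundles twisted by $\OO_Y(-1)$. The last statement follows.
\end{proof}

\subsection{Irreducibility}

\begin{thm}\label{thm:irr}
Let $Y$ be a smooth cubic fourfold. If the moduli space of stable Ulrich bundles with $\gamma(U)=\gamma$ is non-empty, then it is smooth and irreducible of dimension $(\gamma,\gamma)+2$. If $\gamma\in\Z\eta$, it is dense in the moduli space of all Ulrich bundles with $\gamma(U)=\gamma$.
\end{thm}

\begin{proof}
Let $v$ be the class of $U(-1)$ in $\Ku(Y)$, so that $v^2=(\gamma,\gamma)$ by \eqref{eq:num}. Choose a $v$-generic stability condition $\tau$ in a chamber whose closure contains $\sigma$. By Proposition \ref{prop:compare}, $\tau$ lies in $\Stab^\dag(\Ku(Y))$. By Proposition \ref{prop:ss}, the object $U(-1)$ is $\tau$-stable for every stable $U$. Since being an Ulrich bundle is an open condition, our moduli space is open in the stable locus of the moduli space $M_\tau(v)$. This locus is smooth of dimension $v^2+2$.

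Write $v=mv_0$ with $v_0$ primitive. If $m=1$, then $M_\tau(v)$ is irreducible by \cite[Theorem 29.2]{BLM}. If $m>1$, the existence of a stable object forces $v_0^2>0$. Indeed $v^2\geq-2$, and for $v_0^2=0$ the stable objects of class $v_0$ are the points of a twisted K3 surface with derived category $\Ku(Y)$ \cite{BLM}, so there is no other stable object of their phase. For $v_0^2>0$, the space $M_\tau(v)$ is irreducible by \cite[Theorem 3.1]{LPZ2} if $m=v_0^2=2$, and by \cite{Sac} otherwise. This proves the first statement.

Now let $\gamma\in\Z\eta$, and let $U=\bigoplus U_i^{\oplus a_i}$ be a polystable Ulrich bundle of class $\gamma$ and rank $r$. By \cite{Dav}, the moduli stack near $U$ is \'etale locally the quotient of the fibre $\mu^{-1}(0)$ of the moment map for the Ext-quiver of the $U_i$. Stable bundles correspond to simple representations. By \cite[Theorems 1.2 and 5.6]{CB}, these are dense if
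\begin{equation}\label{eq:CB}
(\gamma,\gamma)+2>\sum_{j=1}^n\big((\beta_j,\beta_j)+2\big)
\end{equation}
for every decomposition of $(a_i)$ into $n\ge2$ non-zero dimension vectors, with classes $\beta_j$. The ranks $r_j=\deg\beta_j$ are at least $2$. We have $(\gamma,\gamma)=\frac23r^2$, while $(\beta_j,\beta_j)\le\frac23r_j^2$ by the Hodge--Riemann relations. Therefore
\[
(\gamma,\gamma)-\sum_j(\beta_j,\beta_j)\ge\frac23\sum_{i\ne j}r_ir_j\ge\frac83n(n-1)>2(n-1),
\]
which is \eqref{eq:CB}.
\end{proof}

\end{document}
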